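# The sharp third-moment threshold for heterogeneous multi-reference alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** In heterogeneous multi-reference alignment one observes noisy, randomly shifted copies of $K$ unknown signals of length $n$, mixed in unknown proportions. Bandeira, Blum-Smith, Kileel, Niles-Weed, Perry and Wein conjectured that moments of order at most three determine a generic mixture up to a finite list exactly when a parameter count allows it. For $K\ge5$ the count reads $n\ge 6K-5$. We prove this conjecture for all $n$ and $K$. We also prove that the mixture is determined uniquely whenever $n\ge 6K-5$. The proofs use no computer calculation.

## 1. Introduction

Let $\theta_1,\dots,\theta_K\in\mathbb R^n$ be signals, and let $\pi_1,\dots,\pi_K>0$ be weights with sum $1$. An observation is produced by choosing $\theta_r$ with probability $\pi_r$, applying a uniformly random cyclic shift, and adding Gaussian noise of known variance $\sigma^2$. This is the basic model for conformational heterogeneity in cryo-electron microscopy.

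Write $\hat\theta$ for the discrete Fourier transform. The moments of order at most three of an observation are equivalent to the numbers

$$
\sum_r\pi_r\hat\theta_{r,0},\qquad \sum_r\pi_r\hat\theta_{r,i}\hat\theta_{r,-i},\qquad \sum_r\pi_r\hat\theta_{r,i}\hat\theta_{r,j}\hat\theta_{r,-i-j}\qquad(i,j\in\mathbb Z/n). \tag{1}
$$

Together with $\sum_r\pi_r$, there are

$$N(n)=n+3+\lfloor n/2\rfloor+\lceil (n-1)(n-2)/6\rceil$$

distinct expressions in $K(n+1)$ unknowns.

### Previous results

Perry et al. [8] showed that the sample complexity for $K=1$ is of order $\sigma^6$. They treated mixtures using moments of order five. Boumal et al. [3] noted that parameter counting limits third-moment methods to about $n/6$ signals.

Bandeira et al. [1] conjectured that, for $K\ge2$, the moments (1) determine a generic mixture up to a finite list if and only if $N(n)\ge K(n+1)$. Uniqueness has been conjectured when this inequality is strict; see [1] and [2, §3.2.3].

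To my knowledge, the best previous results were the following.

* Wein [9] proved recovery of random Gaussian signals from third moments for $K\le\sqrt n/\operatorname{polylog}n$, with an efficient algorithm.
* The conjectures were checked by computer in finitely many cases in [1]. The check for uniqueness was extended to $n\le192$ in [2].

See [10] for a recent account of the subject.

### New results

**Theorem A.** Let $K\ge2$. The moments (1) determine almost every $(\pi,\theta)$ up to finitely many possibilities if and only if $N(n)\ge K(n+1)$. Explicitly, the condition is

| $K$ | $2$ | $3$ | $4$ | $\ge5$ |
|---|---|---|---|---|
| condition | $n\ge1$ | $n\ge12$ | $n\ge18$ | $n\ge6K-5$ |

Call a mixture *identifiable* if every $K$-component mixture with the same moments (1) is obtained from it by permuting the components and shifting each signal.

**Theorem B.** If $K\ge 2$ and $n\ge6K-5$, then almost every $(\pi,\theta)$ is identifiable.

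**Theorem C.** If $n\ge6K+1$, then for *every* positive weight vector $\pi$, the mixture $(\pi,\theta)$ is identifiable for almost every $\theta$.

Theorem B covers every pair with $K\ge2$ and $N(n)>K(n+1)$, except $(n,K)=(6,2)$ and $(12,3)$. Both of these lie in the range checked in [2].

Theorem C with equal weights proves the super-resolution identifiability conjecture of [2, §3.2.3] for $n\ge6K+1$. I do not prove uniqueness for prescribed weights when $6K-5\le n\le 6K$.

It is shown in [1] that the high-noise sample complexity is $\Theta(\sigma^{2d})$, where $d$ is the least moment order sufficient for the recovery task. Order two supplies only $\lfloor n/2\rfloor+2$ numbers, which is too few. So the sample complexity is $\Theta(\sigma^6)$ in the ranges above. These are information-theoretic statements, and no efficient algorithm is claimed.

### Method

The main idea comes from Fan, Lederman, Sun, Wang and Xu [7], who studied a single signal under $\mathrm{SO}(2)$ and $\mathrm{SO}(3)$. They order the Jacobian of the moment map by frequency so that it becomes block triangular. They then certify each diagonal block at its own sparse point.

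For a mixture, the Jacobian has no such triangular form to begin with, and at $n=6K-5$ it has only two spare rows. We create a triangular form by giving the signals nested frequency supports. The third moments fall into two mirror-image triangles. We march through each triangle three frequencies at a time, and then glue the triangles by a scaling limit. Uniqueness follows from a second-order version of the same computation.

## 2. Setup

Let $V=\mathbb C^{n+1}$ have basis $e_0,\dots,e_n$, and put

$$V[a,b]=\operatorname{span}(e_a,\dots,e_b),\qquad W_w=V[w,n-w].$$

A *triple* is a multiset $\{a,b,c\}$ of elements of $\{0,\dots,n\}$. For $j=0,1,2,3$, let $U_j$ have a basis $\delta_{a,b,c}$ indexed by the triples with sum $jn$. Define

$$\varphi=(\varphi_0,\dots,\varphi_3):V\to U=U_0\oplus U_1\oplus U_2\oplus U_3,\qquad \varphi(x)_{\{a,b,c\}}=x_ax_bx_c .$$

For $\mathbf x\in V^K$ put

$$\Phi(\mathbf x)=\sum_r\varphi(x_r),\qquad T(\mathbf x)=\sum_r\varphi'(x_r)V .$$

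At $x_r=\pi_r^{1/3}(\hat\theta_{r,0},\dots,\hat\theta_{r,n-1},1)$, the coordinates of $\Phi$ are exactly the moments (1) and $\sum_r\pi_r$. In particular $N(n)=\dim U$.

Let $De_i=ie_i$ and $Je_i=e_{n-i}$. The reversal $J$ also acts on triples. It exchanges $U_j$ with $U_{3-j}$, and $\varphi(Jx)=J\varphi(x)$. Homogeneity gives

$$
\begin{aligned}
\varphi'(x)x&=3\varphi(x), & \varphi''(x)(x,y)&=2\varphi'(x)y,\\
\varphi_j'(x)Dx&=jn\,\varphi_j(x), & \varphi_j''(x)(Dx,y)&=jn\,\varphi_j'(x)y-\varphi_j'(x)Dy .
\end{aligned}\tag{2}
$$

Write $A_x=\varphi_1'(x)$ and $H_x=\varphi_1''(x)$. Thus

$$(A_xy)_{\{a,b,c\}}=y_ax_bx_c+x_ay_bx_c+x_ax_by_c .$$

We use two kinds of subspaces of $U_1$:

$$I(x)=A_xV,\qquad Q_s(x)=A_xV[0,6s-1]+\mathbb C\varphi_1(x)\quad(s\ge1).$$

Clearly $\dim Q_s(x)\le6s+1$. If $x\in V[w,n]$, $x_w\ne0$ and $3w<n$, then (2) and the support of $x$ give

$$\ker A_x\supseteq V[n-2w+1,n]\oplus\mathbb C(3D-n)x . \tag{3}$$

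Hence $\dim I(x)\le n-2w$, with equality exactly when (3) is an equality.

**Specialization.** "Generic" means on a nonempty Zariski-open set. We use two kinds of conditions:

* certain vectors are linearly independent;
* in addition, if $S$ is their span and $B$ is a given bilinear map, the space $\{v:B(v,V)\subseteq S\}$ has at most a given dimension.

Both are rank conditions, so they persist under small perturbations. If the data depend polynomially on a point of a vector space, they hold generically as soon as they hold at one point.

**Real parameters.** The tuples $(h_r(\hat\theta_r,1))_r$ with $h_r$ and $\theta_r$ real are Zariski dense in $V^K$. A generic property therefore holds for almost all real $(h,\theta)$. If it is invariant under a common rescaling of the $x_r$, it holds for almost all $(\pi,\theta)$. This applies to every property of the fibres of $\Phi$ used below.

## 3. Marching along a strip

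Fix $m\ge1$. For each $w\in\{3,6,9,\dots\}$ with $d=m-2w\ge1$, define a vector $z^w$ supported on $[w,m-w]$ and an integer $\nu$ by the following table.

| $d$ | $(z^w_w,\dots,z^w_{m-w})$ | $\nu$ |
|---|---|---|
| $1$ | $(1,1)$ | $1$ |
| $2,3$ | $(1,\dots,1)$ | $2$ |
| $4$ | $(1,0,1,1,1)$ | $3$ |
| $5$ | $(1,1,1,-1,0,1)$ | $3$ |
| $6$ | $(1,1,0,2,-2,2,-4)$ | $3$ |
| $\ge7$ | $(1,1,1,0,\dots,0,1,-1,0,1)$ | $3$ |

**Lemma 1.** Let $f(0),\dots,f(m)$ and $c_{w,k}$ $(0\le k\le2)$ be complex numbers, with $f(m)=0$ and $c_{w,k}=0$ for $k\ge\nu$. Suppose that

$$f(k)+f(i)+f(j)=\sum_wc_{w,k}z^w_iz^w_j \tag{4}$$

whenever $0\le k\le2$, $i,j\ge0$ and $i+j+k=m$. Then $f=0$ and $c=0$.

*Proof.* The triple $\{0,0,m\}$ gives $f(0)=0$.

If $m\le6$, the right side of (4) is zero. Comparing $\{0,i+1,m-i-1\}$ with $\{1,i,m-i-1\}$ shows that $f$ is affine. Hence $f=0$.

Let $m\ge7$. Put

$$\beta=f(1),\qquad g_i=f(i)-\beta i,\qquad h_i=f(m-i)+\beta i .$$

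The triples with two entries at most $2$ give $g_0=g_1=g_2=0$ and $h_0=\dots=h_4=0$. The left side of (4) is therefore $g_i+h_{i+k}$.

We march through $w=3,6,\dots$. At stage $w$ we know that $c_{w',k}=0$ for $w'<w$, that $g_i=0$ for $i<w$, and that $h_i=0$ for $i\le w+1$. Put $a_i=z^w_{w+i}$ and $b_i=z^w_{m-w-i}$. Then (4) gives

$$g_{w+i}+h_{w+i+k}=E_{ik}:=c_{w,k}a_ib_{i+k}\qquad(0\le i,k\le2,\ i+k\le d). \tag{5}$$

Eliminating $g$ and $h$ gives three relations, valid for $d\ge1$, $d\ge2$ and $d\ge3$ respectively:

$$E_{00}=E_{01},\qquad E_{10}+E_{02}=E_{01}+E_{11},\qquad E_{20}+E_{12}=E_{11}+E_{21}.$$

So $(c_{w,k})_{k<\nu}$ is annihilated by the leading $\nu\times\nu$ submatrix of

$$
\begin{pmatrix}
a_0b_0&-a_0b_1&0\\
a_1b_1&-a_0b_1-a_1b_2&a_0b_2\\
a_2b_2&-a_1b_2-a_2b_3&a_1b_3
\end{pmatrix}.
$$

For the six rows of the table, this submatrix has determinant $1,-1,-1,1,-8,1$. Hence all $c_{w,k}$ vanish. Now (5) gives $g_{w+i}=0$ for $i\le\min(2,d)$ and $h_{w+i}=0$ for $i\le\min(4,d)$.

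If $d\ge7$, we pass to stage $w+3$. If $d\le6$, put $l=w+\min(2,d)$. We have shown that $g_i=0$ for $i\le l$ and $h_i=0$ for $i\le m-l$. Since $h_{m-l}-g_l=\beta m$, we get $\beta=0$, and then $f=0$. ∎

We identify a linear functional $F$ on $U_1$ with the cubic $F(\varphi_1(x))$. Its first and second derivatives are $F(A_xy)$ and $F(H_x(v,y))$.

For $n\ge7$, let $P_l=\sum x_ix_j$, summed over ordered pairs with $i,j\ge3$ and $i+j=l$. Define

$$F=x_0P_n-2x_1P_{n-1}+x_2P_{n-2}-2x_1x_2x_{n-3}+2x_2^2x_{n-4}+(n-5)(x_1^2-x_0x_2)x_{n-2}.$$

This functional involves only triples whose least entry is at most $2$. Let $\mathbf 1=(1,\dots,1)$.

**Lemma 2.** The gradient of $F$ vanishes at $\mathbf 1$, and the Hessian there has kernel of dimension at most $4$. If $z^w$ is a vector from the table with $m=n$ and $d\ge6$, then $F(A_{z^w}e_k)=0$ for $k=0,1,2$.

*Proof.* The nonzero partial derivatives are

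$$
\begin{aligned}
\partial_0F&=P_n-(n-5)x_2x_{n-2},\\
\partial_1F&=-2P_{n-1}-2x_2x_{n-3}+2(n-5)x_1x_{n-2},\\
\partial_2F&=P_{n-2}-2x_1x_{n-3}+4x_2x_{n-4}-(n-5)x_0x_{n-2},\\
\partial_{n-i}F&=2(x_0x_i-2x_1x_{i-1}+x_2x_{i-2})\qquad(4\le i\le n-3),\\
\partial_{n-3}F&=2(x_0x_3-x_1x_2),\\
\partial_{n-2}F&=(n-5)(x_1^2-x_0x_2).
\end{aligned}
$$

They vanish at $\mathbf 1$ because $P_l(\mathbf 1)=l-5$.

Let $v$ lie in the kernel of the Hessian. Linearizing the last three lines shows that $v_0,\dots,v_{n-3}$ is an arithmetic progression. The first line then determines $v_{n-2}$. So $v$ is determined by $v_0,v_1,v_{n-1},v_n$.

The last assertion says that $P_n,P_{n-1},P_{n-2}$ vanish at $z^w$. For $d\ge7$ their values are $2(1+0-1)$, $2(0-1+1)$ and $2(-1+1)$. For $d=6$ they are $2(-4+2)+4$, $2(2-2)$ and $2(-2+2)$. ∎

## 4. One triangle

For each $w\in\{0,3,6,\dots\}$ with $2w<n$, now let $z^w$ be a generic vector of $W_w$. The *listed columns* are the vectors

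$$C(w,k)=A_{z^w}e_k,\qquad 0\le k\le n-2w-1,$$

with two modifications when $3\mid n$:

* omit $k=n-2w-1$ whenever $3w\ge n$;
* add $C(w,w)$ for $w=n/3$. This is a nonzero multiple of $\delta_{w,w,w}$, and also of $\varphi_1(z^w)$.

**Proposition 3.** For every $n\ge1$, the listed columns are linearly independent.

*Proof.* For $u\in\{0,3,6,\dots\}$, *block $u$* consists of the rows whose least entry lies in $\{u,u+1,u+2\}$ and the columns $C(w,k)$ with $\min(w,3\lfloor k/3\rfloor)=u$.

The column $C(w,k)$ is supported on triples $\{k,i,j\}$ with $i,j\ge w$. So the matrix is block triangular. It suffices to show that each diagonal block has full column rank, and we may specialize differently for each block.

The added column, if present, forms a nonzero $1\times1$ block. Every other block that contains a column has $m:=n-3u\ge1$. Subtract $u$ from all indices. The rows become the triples of sum $m$ with least entry at most $2$.

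Specialize $z^u$ to have all entries $1$ on its support. A combination of its columns in this block is then the left side of (4), with $f(m)=0$.

For $w>u$, specialize $z^w$ according to the table, with $d=n-2w-u$. Its columns in this block have shifted index $k\le\min(2,d-1)$. If $d=3$, then $3\mid n$ and $n-3w=3-(w-u)\le0$, so the column with shifted index $2$ was omitted. Thus $k<\nu$ in all cases, and Lemma 1 applies. ∎

For vectors $x_r\in V[3r,n]$ and $x'_s\in V$, consider the sum

$$S=\sum_{0\le r<k_1}I(x_r)+\sum_{1\le s<k_2}Q_s(x'_s). \tag{6}$$

Call it *full* if it is direct, $\dim I(x_r)=n-6r$ for all $r$, and $\dim Q_s(x'_s)=6s+1$ for all $s$. When $9r<n$ for all $r$, this says that $S$ has the largest dimension allowed by (3), so it is an open condition. Put

$$Z(x)=\operatorname{span}(x,Dx,e_{n-1},e_n).$$

**Proposition 4.** Let $k_1,k_2\ge1$ with $|k_1-k_2|\le1$. Put $K=k_1+k_2$ and suppose $n\ge6K-5$. For generic $x_r\in W_{3r}$ and $x'_s\in W_{3s}$:

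1. the sum $S$ is full;
2. $\{v:H_{x_0}(v,V)\subseteq S\}=Z(x_0)$.

*Proof.* We have $K\ge 2r+1$ and $K\ge2s+1$, so $9r<n$ and $9s<n$. Take $x_r=z^{3r}$. By (3) and Proposition 3, its listed columns form a basis of $I(x_r)$.

To the index $s$ assign $w=3(K-1-s)$ and $z=z^w$. These values of $w$ are distinct and at least $3k_1$. Also $w\ge3s$, so $z\in W_{3s}$. We have $n-2w\ge6s+1$, and $n-2w\ge6s+3$ if $3\mid n$. Thus $C(w,0),\dots,C(w,6s)$ are all listed.

We now choose $x'_s$ so that $Q_s(x'_s)$, or its limit, is a subspace of dimension $6s+1$ in the span of the listed columns of $z$.

*Case $3w<n$.* Take $x'_s=z$. The listed columns span $I(z)\supseteq Q_s(z)$, and (3) is an equality. Suppose that $y+\alpha z\in\ker A_z$ with $y\in V[0,6s-1]$. Then some vector $\alpha z-\beta(3D-n)z$ vanishes at the indices $n-2w-1$ and $n-2w$. Both indices lie in the support of $z$, so $\alpha=\beta=0$, and then $y=0$. Hence $\dim Q_s(z)=6s+1$.

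*Case $3w=n$.* Take $x'_s=z$. Then $Q_s(z)$ is spanned by $C(w,0),\dots,C(w,6s-1)$ and the added column.

*Case $3w>n$.* Take $x'_s=z+\varepsilon e_{6s}\in W_{3s}$. Since $\varphi_1(z)=0$, we have $\varphi_1(x'_s)/\varepsilon\to C(w,6s)$ as $\varepsilon\to0$. So $Q_s(x'_s)$ tends to the span of $C(w,0),\dots,C(w,6s)$.

Part 1 now follows from Proposition 3.

For part 2, the inclusion $H_{x_0}(Z(x_0),V)\subseteq I(x_0)$ holds for $x_0$ and $Dx_0$ by (2). For $k=n-1,n$, only one triple of sum $n$ contains $k$, so $H_{x_0}(e_k,y)$ is a multiple of $A_{x_0}e_k$. Since $\dim Z(x_0)=4$, it remains to bound the dimension of the left side by $4$.

The limit of $S$ constructed above lies in the span of the listed columns with $w\le3(K-2)$. For these, $n-2w\ge7$. Restrict to the rows of block $0$, where only the columns of block $0$ survive.

Specialize as in Proposition 3, so that $x_0=\mathbf 1$. The surviving columns are independent, and $F$ annihilates them by Lemma 2. If the restriction of $H_{\mathbf 1}(v,V)$ lies in their span, then $v$ is in the kernel of the Hessian of $F$. Such $v$ form a space of dimension at most $4$. By specialization, this bound holds for generic $z^w$, hence for the limit of $S$, and hence for generic $S$. ∎

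## 5. Gluing the two triangles

Let $K=k_1+k_2$ with $k_1,k_2\ge1$. Take $x_r\in V[3r,n]$ for $0\le r<k_1$ and $z_s\in V[3s,n]$ for $0\le s<k_2$. Assume that $9r<n$, $9s<n$, $(x_r)_{3r}\neq0$ and $(z_s)_{3s}\ne0$. Put

$$S=\sum_rI(x_r)+\sum_{s\ge1}Q_s(Jz_s),\qquad S'=\sum_sI(z_s)+\sum_{r\ge1}Q_r(Jx_r).$$

Let $\mathbf x(t)\in V^K$ consist of the vectors $x_r$ and $Jt^Dz_s$, where $t^De_i=t^ie_i$.

**Lemma 5.** Suppose that $S$ and $S'$ are full. Then $\dim T(\mathbf x(t))=K(n+1)$ for small $t\neq0$. As $t\to0$, this space tends to a space $T^*$ which contains every $\varphi'(x_r)V$ and has the following properties:

1. every $g\in T^*$ has $g_1\in S$;
2. every $g\in T^*$ with $g_0=g_1=0$ has $Jg_2\in S'$.

Here $g_j$ denotes the component of $g$ in $U_j$.

*Proof.* Define spaces of dimension $n+1$ by

$$L(x_0)=U_0\oplus I(x_0),\qquad L(x_r)=I(x_r)\oplus JQ_r(Jx_r)\quad(r\ge1),$$

and define $L(z_s)$ in the same way. We claim that $L(x_r)$ is spanned by the first nonzero components of the vectors $\varphi'(x_r)y$. Note that (3) is an equality, by fullness.

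For $r=0$, the $U_0$-component vanishes exactly when $y$ has zeroth coordinate $0$. This hyperplane is a complement to $\ker A_{x_0}$, so it maps isomorphically onto $I(x_0)$.

For $r\ge1$, the $U_0$-component always vanishes. By (2),

$$\varphi_2'(x_r)(3D-n)x_r=3n\,\varphi_2(x_r).$$

Since $\varphi_2'(x_r)=JA_{Jx_r}J$, this map sends $\ker A_{x_r}$ onto $JQ_r(Jx_r)$. Both spaces have dimension $6r+1$, so it does so isomorphically. This proves the claim.

Replacing $z$ by $t^Dz$ transforms $\varphi'(z)V$ by the map that multiplies $U_j$ by $t^{jn}$. By the claim, applied to $z_s$, the space $\varphi'(t^Dz_s)V$ tends to $L(z_s)$. Put

$$T^*=\sum_r\varphi'(x_r)V+\sum_sJL(z_s).$$

Property 1 is immediate.

Let $g=\sum_r\varphi'(x_r)y^{(r)}+\sum_s\ell^{(s)}$ with $\ell^{(s)}\in JL(z_s)$, and suppose that $g_0=g_1=0$. From $g_0=0$, the zeroth coordinate of $y^{(0)}$ vanishes. Since $S$ is direct, each summand has zero $U_1$-component. Thus $y^{(0)}=0$ and $y^{(r)}\in\ker A_{x_r}$ for all $r$. This gives property 2.

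If $g=0$, then directness of $S'$ shows that each summand also has zero $U_2$-component. Hence all $y^{(r)}$ vanish, as do all $\ell^{(s)}$ with $s\ge1$, and finally $\ell^{(0)}=0$. So the sum defining $T^*$ is direct, of dimension $K(n+1)$. The remaining assertions follow. ∎

## 6. Proof of Theorem A

**Necessity.** If $N(n)<K(n+1)$, the moment map has rank less than the number of free parameters. By the constant rank theorem, its fibre through almost every point has positive dimension.

**The count.** The dimension of $U_1$ is the number of partitions of $n$ into at most three parts. This is the integer nearest to $(n+3)^2/12$, and is at most $(n+3)^2/12+1/4$. Since $N(n)=2\dim U_1+2$,

$$6\big(N(n)-K(n+1)\big)\le19-(n+1)(6K-5-n).$$

Suppose that $K\ge3$, $n\le6K-6$ and $N(n)\ge K(n+1)$. The two factors on the right have sum $6K-4\ge14$ and product at most $19$. Since $n+1\ge2$, the second factor must be $1$. Hence $(n,K)=(12,3)$ or $(18,4)$.

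It therefore suffices to show that $d\Phi$ is injective at some point in each of the four cases below. The generic fibre of $\Phi$ is then finite. In each case we apply Lemma 5. Fullness is an open condition, so we may check it for $S$ and $S'$ separately.

**Case $K=2$.** Take $k_1=k_2=1$. Proposition 3 gives $\dim I(x_0)=n$ for generic $x_0$, for every $n\ge 1$.

**Case $n\ge6K-5$.** Take $|k_1-k_2|\le1$ and apply Proposition 4, noting that $JW_w=W_w$.

**Case $(12,3)$.** Take $(k_1,k_2)=(1,2)$. The sum $S'$ is full by Proposition 3. For $S$, we need $x'\in V[0,9]$ such that $I(x_0)+Q_1(x')$ is full.

Take $x_0=z^0$, $z=z^3$ and $x'=z+\varepsilon e_0$. Put $\eta_i=\max(i-6,0)\,x'_i$. Since $\eta-(D-6)x'\in V[0,5]$, the identities (2) show that $Q_1(x')$ contains

$$\varepsilon^{-1}A_{x'}\eta=3z_3z_9\,\delta_{0,3,9}+2z_4z_8\,\delta_{0,4,8}+z_5z_7\,\delta_{0,5,7},$$

where subscripts on $z$ denote coordinates. Regard this vector as an extra column of block $0$.

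At the specialization used in Proposition 3, $F$ annihilates the other columns of that block, by Lemma 2. On the extra column it takes the value $2(-12+4)\ne0$. So the extra column is generically independent of the $18$ listed columns, and $S$ is full for small $\varepsilon\ne0$.

**Case $(18,4)$.** Take $k_1=k_2=2$. By symmetry, it suffices to find $x'\in V[0,15]$ such that $I(z^0)+I(z^3)+Q_1(x')$ is full, that is, has dimension $37$.

There are $36$ listed columns, and $C(6,5)$ is not among them. The twelve listed columns

$$C(3,3),\dots,C(3,11),\quad C(6,3),\ C(6,4),\ C(6,6)$$

form a basis for the vectors supported on the twelve triples with least entry at least $3$. So $C(6,5)$ is a combination of them.

Let $z=z^6+Me_{13}$. Neither $A_z$ nor $\varphi_1(z)$ depends on $M$. Hence there is a relation

$$A_zy+A_{z^3}\tilde y=0,\qquad y=e_5+\alpha e_3+\beta e_4+\gamma z,$$

with $\alpha,\beta,\gamma,\tilde y$ independent of $M$.

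Take $x'=z+\varepsilon e_0$. Then $y\in V[0,5]+\mathbb Cx'$, so $A_{x'}y\in Q_1(x')$. As $\varepsilon\to0$, our sum contains vectors tending to the $36$ listed columns. It also contains

$$\varepsilon^{-1}(A_{x'}y+A_{z^3}\tilde y)\ \longrightarrow\ H_z(e_0,y)=M\delta_{0,5,13}+g,$$

where $g$ is independent of $M$.

Since $F(\delta_{0,5,13})=2$, the argument of the previous case shows that $\delta_{0,5,13}$ is independent of the listed columns. Taking $M$ large and then $\varepsilon$ small gives dimension $37$. ∎

## 7. Uniqueness

The next lemma is a form of the tangential contact criterion of Chiantini–Ciliberto and Chiantini–Ottaviani [4, 5]; compare the Hessian tests in [1, 6]. We include a proof.

**Lemma 6.** Let $\varphi:V\to U$ be any homogeneous cubic map of complex vector spaces, with $\dim V\ge2$. Define $\Phi$ and $T$ as before. Suppose that at some $\mathbf x\in V^K$:

* (a) $\dim T(\mathbf x)=K\dim V$;
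* (b) for some component $x$ of $\mathbf x$, the inclusion $\varphi''(x)(v,V)\subseteq T(\mathbf x)$ implies $v\in\mathbb Cx$.

Then, for generic $\mathbf x$, the equality $\Phi(\mathbf x')=\Phi(\mathbf x)$ implies that the $\varphi(x'_s)$ are a permutation of the $\varphi(x_r)$.

*Proof.* By specialization and symmetry, there is a dense Zariski-open set $\Omega$ on which (a) holds and (b) holds for every component.

The variety $Y=\overline{\Phi(V^K)}$ has dimension $K\dim V$, and $\Phi(V^K\setminus\Omega)$ has smaller dimension. So for generic $\mathbf x$, the point $\Phi(\mathbf x)$ is smooth on $Y$ and its whole fibre lies in $\Omega$.

Let $\mathbf x'$ lie in that fibre. Then $\Phi$ is a local isomorphism onto $Y$ at both $\mathbf x$ and $\mathbf x'$. So there is a local biholomorphism $\psi$ with $\psi(\mathbf x)=\mathbf x'$ and $\Phi\circ\psi=\Phi$. In particular $T(\psi(\mathbf u))=T(\mathbf u)$.

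Fix $\mathbf u$ near $\mathbf x$. For $t\in\mathbb C^K$ near $(1,\dots,1)$, put $t\mathbf u=(t_ru_r)_r$. Since $T(t\mathbf u)=T(\mathbf u)$, the space $\varphi'(\psi_s(t\mathbf u))V$ lies in the fixed space $T(\mathbf u)$. Differentiating in $t$ and applying (b) at $\psi(t\mathbf u)$ shows that the line $\mathbb C\psi_s(t\mathbf u)$ does not depend on $t$.

Therefore $\sum_rt_r^3\varphi(u_r)$ lies in the span of the $\varphi(\psi_s(\mathbf u))$ for all such $t$. The $\varphi(u_r)$ are independent by (a), so

$$\varphi(\psi_s(\mathbf u))=\sum_rc_{sr}(\mathbf u)\varphi(u_r)$$

for an invertible holomorphic matrix $c$. Put $E=\operatorname{span}_r\varphi(x_r)$. Differentiating at $\mathbf x$ gives

$$c_{sr}(\mathbf x)\,\varphi'(x_r)V\subseteq\varphi'(x'_s)V+E .$$

Modulo $E$, the spaces $\varphi'(x_r)V$ are independent, each of dimension $\dim V-1$. The right side has that same dimension modulo $E$. So each row of $c(\mathbf x)$ has just one nonzero entry. Since $c$ is invertible and $\sum_s\varphi(x'_s)=\sum_r\varphi(x_r)$, it is a permutation matrix. ∎

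### Proof of Theorem B

Take $|k_1-k_2|\le1$, and take generic $x_r\in W_{3r}$ and $z_s\in W_{3s}$. Proposition 4 then applies to both $S$ and $S'$. Write $x=x_0$ and $\xi=Jx$.

**Step 1.** We claim that the three linear maps

$$A_\xi,\quad H_\xi(e_0,\cdot),\quad H_\xi(e_1,\cdot)\ :\ V[0,n-2]\to U_1/S' \tag{7}$$

are linearly independent.

The space $S'$ does not involve $x_0$, so it suffices to check this for one $\xi$. Take $\xi=z_0+\varepsilon e_2$, divide the first map by $\varepsilon$, and let $\varepsilon\to0$. Since $I(z_0)\subseteq S'$, the limits are the maps $H_{z_0}(e_i,\cdot)$ for $i=2,0,1$.

A linear relation among these limits gives $v\in V[0,2]$ with $H_{z_0}(v,V[0,n-2])\subseteq S'$. Since $e_{n-1},e_n\in Z(z_0)$ and $H_{z_0}$ is symmetric, in fact $H_{z_0}(v,V)\subseteq S'$. By Proposition 4, $v\in Z(z_0)\cap V[0,2]$. Looking at coordinates $3$ and $4$ shows that this intersection is zero. This proves the claim.

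**Step 2.** Suppose that $\varphi''(x)(v,V)\subseteq T^*$. We show that $v\in\mathbb Cx$.

By property 1 of Lemma 5 and Proposition 4, $v\in Z(x)$. After subtracting a multiple of $x$, we may write $v=\alpha Dx+u$ with $u\in V[n-1,n]$. For $y\in V[2,n]$, put

$$g=\varphi''(x)(v,y)-\alpha\,\varphi'(x)(ny-Dy)\in T^*.$$

By (2),

$$g_j=\alpha(j-1)n\,\varphi_j'(x)y+\varphi_j''(x)(u,y).$$

Coordinates $0$ and $1$ of $y$ vanish. The only triples of sum $n$ that meet the support of $u$ are $\{0,0,n\}$ and $\{0,1,n-1\}$. Hence $g_0=g_1=0$. Property 2 of Lemma 5 now gives

$$\alpha n\,A_\xi Jy+H_\xi(Ju,Jy)\in S'. \tag{8}$$

By the independence of the maps (7), $\alpha=0$ and $u=0$.

**Step 3.** By Lemma 5 and Step 2, the point $\mathbf x(t)$ satisfies the hypotheses of Lemma 6 for small $t\ne0$.

So, for almost every mixture, any competitor with the same moments can be reordered so that each pair of corresponding components

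$$p=\pi^{1/3}(\hat\theta,1),\qquad p'=\pi'^{1/3}(\hat\theta',1)$$

satisfies $\varphi(p')=\varphi(p)$. Coordinates $0$ and $n$ of $p$ and $p'$ are real and have equal cubes, so they agree. In particular $\pi'=\pi$.

Almost surely no coordinate of $p$ vanishes. The ratios $\chi_i=p'_i/p_i$, for $i\in\mathbb Z/n$, satisfy $\chi_0=1$ and $\chi_i\chi_j\chi_{-i-j}=1$. Thus $\chi$ is a character of $\mathbb Z/n$, and $\theta'$ is a cyclic shift of $\theta$. ∎

### Proof of Theorem C

Let $V^\circ=V[0,n-1]$. The restriction of $\varphi$ to $V^\circ$ records the third moment alone. We verify the hypotheses of Lemma 6 for this restriction.

Since $n\ge6(K+1)-5$, we may take the configuration in the proof of Theorem B with $K+1$ components. Set the last coordinate of $x=x_0$ to zero. This changes $A_x$ and $H_x$ only in the row $\{0,0,n\}$, and $\delta_{0,0,n}\in I(x)$. So the conclusions of Proposition 4 and Lemma 5 remain true.

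Now delete the component $z_0$. The remaining $K$ components of $\mathbf x(t)$ lie in $V^\circ$, and (a) is inherited. The proof of Lemma 5 applies to them with $S'$ replaced by

$$S''=\sum_{s\ge1}I(z_s)+\sum_{r\ge1}Q_r(Jx_r).$$

All the vectors $z_s$ and $Jx_r$ occurring here lie in $W_3$. So every element of $S''$ vanishes on the triples with two entries at most $2$.

Let $v\in V^\circ$, and suppose that $\varphi''(x)(v,V^\circ)$ lies in the new limit space. As in Step 2, we get $v\equiv\alpha Dx+\beta e_{n-1}$ modulo $x$, and (8) becomes

$$\alpha n\,A_\xi y+\beta H_\xi(e_1,y)\in S''\qquad\text{for all }y\in V[1,n-2].$$

Taking $y=e_{n-4}$ and the row $\{2,2,n-4\}$ gives $\alpha=0$. Taking $y=e_{n-2}$ and the row $\{1,1,n-2\}$ then gives $\beta=0$. So (b) holds for small $t\ne0$.

Fix $\pi$. The tuples $(\pi_r^{1/3}\hat\theta_r)_r$ with real $\theta_r$ are Zariski dense in $(V^\circ)^K$. By Lemma 6 and the character argument of Step 3, for almost every $\theta$ the third moment determines the vectors $\pi_r^{1/3}\theta_r$ up to order and shifts.

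Let $\rho_r$ be the power spectrum of $\pi_r^{1/3}\theta_r$. The second moment is $\sum_r\pi_r^{1/3}\rho_r$. Since $K\le\lfloor n/2\rfloor+1$, the $\rho_r$ are linearly independent for almost every $\theta$. So the weights are determined, and hence so are the signals, up to shifts. ∎

## References

1. A. S. Bandeira, B. Blum-Smith, J. Kileel, J. Niles-Weed, A. Perry, A. S. Wein, *Estimation under group actions: recovering orbits from invariants*, arXiv:1712.10163.
2. T. Bendory, A. Jaffe, W. Leeb, N. Sharon, A. Singer, *Super-resolution multi-reference alignment*, arXiv:2006.15354.
3. N. Boumal, T. Bendory, R. R. Lederman, A. Singer, *Heterogeneous multireference alignment: a single pass approach*, arXiv:1710.02590.
4. L. Chiantini, C. Ciliberto, *Weakly defective varieties*, Trans. Amer. Math. Soc. 354 (2002).
5. L. Chiantini, G. Ottaviani, *On generic identifiability of 3-tensors of small rank*, SIAM J. Matrix Anal. Appl. 33 (2012).
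6. L. Chiantini, G. Ottaviani, N. Vannieuwenhoven, *An algorithm for generic and low-rank specific identifiability of complex tensors*, SIAM J. Matrix Anal. Appl. 35 (2014).
7. Z. Fan, R. R. Lederman, Y. Sun, T. Wang, S. Xu, *Maximum likelihood for high-noise group orbit estimation and single-particle cryo-EM*, arXiv:2107.01305.
8. A. Perry, J. Weed, A. S. Bandeira, P. Rigollet, A. Singer, *The sample complexity of multi-reference alignment*, arXiv:1707.00943.
9. A. S. Wein, *Statistical estimation in the presence of group actions*, PhD thesis, MIT, 2018.
10. T. Weicht, A. S. Wein, *Beyond frequency marching: orbit recovery in dihedral and projected multireference alignment*, arXiv:2606.11701.
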